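\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of Kalaj's theorem]{An elementary proof of Kalaj's theorem on quasiconformal selfmappings of the disk and elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalaj proved that a quasiconformal mapping $w$ of the unit disk onto
itself is Lipschitz if $|L[w]|\le \mathcal B|\nabla w|^2+\Gamma$, where
$L$ is a uniformly elliptic operator with Lipschitz coefficients. We give
a short proof which uses only calculus. It needs no regularity of the
coefficients and yields an explicit Lipschitz constant.
\end{abstract}
\maketitle

\section{Introduction and notation}

\subsection{Quasiconformal mappings}
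We identify $\mathbf C$ with $\mathbf R^2$. The open disk with center
$z_0$ and radius $r$ is $\mathbf U(z_0,r)$, and $\mathbf U=\mathbf U(0,1)$.
For a real $2\times2$ matrix $P$, let $|P|$ and $l(P)$ be the maximum and
the minimum of $|Ph|$ over $|h|=1$. These numbers do not change when $P$
is replaced by its transpose $P^t$, and their product is $|\det P|$.

Let $w=w_1+iw_2$ be a sense-preserving $C^1$ homeomorphism between plane
domains, with Jacobian matrix $\nabla w$. It is \emph{$K$-quasiconformal}
($K$-q.c.) if $|\nabla w|\le K\,l(\nabla w)$. By continuity, it makes no
difference whether this is required everywhere or almost everywhere. For
such a mapping
\begin{equation}\label{qc}
|\nabla w|^2\le K|\det\nabla w|,\qquad
|\xi|\,|\nabla w|\le K|(\nabla w)^t\xi|\quad(\xi\in\mathbf R^2).
\end{equation}

\subsection{Elliptic operator}
Throughout the paper
$$L[u]=\sum_{i,j=1}^2a^{ij}(z)D_{ij}u,$$
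where the real symmetric matrices $A(z)=\{a^{ij}(z)\}$ satisfy
\begin{equation}\label{ell}
\Lambda^{-1}|h|^2\le\langle A(z)h,h\rangle\le\Lambda|h|^2
\qquad(h\in\mathbf R^2)
\end{equation}
for a constant $\Lambda\ge1$. Nothing else is assumed about $A$. As in
\cite{K}, solutions of differential inequalities are classical: they are
twice differentiable (for instance $C^2$) and satisfy the inequality at
every point. For a vector $h$ we write
$u_{hh}=\sum_{i,j}h_ih_jD_{ij}u$.

\subsection{Background and statement of the main result}
A smooth q.c.\ selfmapping of $\mathbf U$ need not be Lipschitz. The
following results show that a second order condition can force it to be.

1) Pavlovi\'c \cite{P} treated harmonic mappings.

2) Kalaj and Mateljevi\'c \cite{KM} treated the inequality
$|\Delta w|\le\mathcal B|\nabla w|^2+\Gamma$, by means of a theorem of
Heinz.

3) Kalaj \cite[Theorem~1.1]{K} replaced $\Delta$ by an operator $L$ with
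Lipschitz coefficients. He obtains an interior bound by freezing the
coefficients and estimating Green potentials. Near the boundary he
combines an a priori estimate of Nagumo \cite{N} with a cutoff and Mori's
theorem.

4) Astala and Manojlovi\'c \cite{AM}, and independently Kalaj and Saksman
\cite{KS}, found a short argument for the Laplacian. It starts from the
higher integrability theorem for q.c.\ mappings and raises the exponent
by repeated use of Riesz potential estimates.

5) Kalaj \cite{K2} extended the Lipschitz property in 3) to mappings
between $C^2$ domains in $\mathbf R^n$, allowing Sobolev solutions and a
function in $L^p$, $p>n$, in place of $\Gamma$.

Our aim is an elementary proof of 3), in the following stronger form.

\begin{theorem}\label{main}
Let $w$ be a $K$-q.c.\ mapping of $\mathbf U$ onto itself, and let
$a=w^{-1}(0)$. Suppose that, for some constants $\mathcal B,\Gamma\ge0$,
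\begin{equation}\label{pdi}
|L[w]|\le\mathcal B|\nabla w|^2+\Gamma\quad\text{in }\mathbf U.
\end{equation}
Then
$$|\nabla w|\le\frac{C(K,\mathcal B,\Gamma,\Lambda)}{1-|a|}
\quad\text{in }\mathbf U,$$
and $w$ is Lipschitz with the same constant.
\end{theorem}

\begin{remark}
The bound in \cite{K} depends also on the Lipschitz constant of $A$,
whereas here $A$ may be discontinuous. M\"obius transformations, with
$L=\Delta$, show that the order $(1-|a|)^{-1}$ cannot be improved. We do
not treat the extensions described in 5).
\end{remark}

In Section~2 we prove one gradient estimate for real functions, which
serves both in the interior and at the boundary. Its only tool is the
second derivative test. In Section~3 we apply it to
$(1+\operatorname{Re}w)/2$ and to $(1-|w|^2)/2$. There are no potentials
and no iteration, and we quote no theorem on elliptic equations or on
quasiconformal mappings.

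Several ideas are borrowed. The reduction to a real function of $w$ comes
from \cite{KM,K}, and the choice $1-|w|^2$ from \cite{AM,KS}.
Lemma~\ref{collar} is the classical length--area argument. Bounding a
gradient by doubling the variables goes back to Kruzhkov \cite{Kr}, and
our test function is of the type used by Ishii and Lions \cite{IL}. Its
logarithmic profile is the usual barrier for quadratic growth
\cite[Section~14.1]{GT}; see \cite{HLT} for a recent use of such a profile
in a multi-point argument. It has been known since the work of Morrey and
Nirenberg that gradient estimates in the plane do not require continuous
coefficients \cite[Chapter~12]{GT}. Tersenov \cite{T} has obtained
gradient bounds in the spirit of Kruzhkov for a class of quasilinear
elliptic equations with nonsmooth coefficients. Thus Theorem~\ref{grad} is
an estimate of a classical kind. What we contribute is its short proof, in
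particular Steps~2 and~3, where the coefficients at the two points are
never compared and the boundary needs no separate barrier.

\section{Auxiliary results}

\subsection{Sign of the Hessian}

\begin{lemma}\label{saddle}
Let a real function $f$ be twice differentiable at $z$, and let $\nu$ be a
unit vector with $|f_{\nu\nu}(z)|>\Lambda|L[f](z)|$. Then there is a
vector $h$, not parallel to $\nu$, such that
$f_{hh}(z)f_{\nu\nu}(z)<0$.
\end{lemma}

\begin{proof}
Replacing $f$ by $-f$ if necessary, assume that $f_{\nu\nu}(z)>0$. If both
eigenvalues $\lambda_1,\lambda_2$ of the Hessian at $z$ were nonnegative,
then computing $L[f]$ in an orthonormal basis of eigenvectors and using
\eqref{ell} would give
$\Lambda L[f](z)\ge\lambda_1+\lambda_2\ge f_{\nu\nu}(z)$. Hence
$f_{hh}(z)<0$ for some $h$, and this $h$ is not a multiple of $\nu$.
\end{proof}

\subsection{Estimate of the gradient}

\begin{theorem}\label{grad}
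Let $D=\mathbf U(z_0,r)$ with $0<r\le1$, and let $\Omega\subset D$ be a
convex open set containing $z_0$. Let $u:\overline D\to[0,1]$ be
continuous, equal to $0$ on $D\setminus\Omega$, and twice differentiable
in $\Omega$, with
$$|L[u]|\le b\,(1+|\nabla u|^2)\quad\text{in }\Omega.$$
Then $|\nabla u(z_0)|\le 4e^m/r$, where $m=\Lambda(5b+\Lambda)$.
\end{theorem}

The case $\Omega=D$ is allowed, and is an interior estimate.

\begin{proof}
Put $N=4e^m/r$ and
$$\psi(t)=\frac1m\log(1+mNt),\qquad q(z)=\frac{4|z-z_0|^2}{r^2},
\qquad v=u-q.$$
Thus $\psi'=Ne^{-m\psi}$ and $\psi''=-m(\psi')^2$. We claim that
$$\Phi(z,\zeta):=v(z)-u(\zeta)-\psi(|z-\zeta|)\le0
\qquad(z,\zeta\in\overline D).$$
Taking $z=z_0$ then gives $u(z_0)-u(\zeta)\le N|z_0-\zeta|$ for all
$\zeta\in D$, so that $|\nabla u(z_0)|\le N$, as required.

Suppose instead that $\Phi$ has a positive maximum, attained at
$(z,\zeta)$. Then $u(z)>u(\zeta)\ge0$, so $z\ne\zeta$. Write
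$z-\zeta=t\nu$ with $t>0$ and $|\nu|=1$, and put $p=\psi'(t)$.

\smallskip
\noindent{\it Step 1: Position of the points.} Since $\Phi(z,\zeta)>0$, we
have $q(z)<1$ and $\psi(t)<1$. Also $pt\le\psi(t)$, by concavity. Hence
$$|z-z_0|<r/2,\qquad p>4/r>1,\qquad t<r/4.$$
So both points lie in $D$, and $z\in\Omega$ because $u(z)>0$. Moreover
\begin{equation}\label{q}
|\nabla q(z)|<4/r<p,\qquad |L[q](z)|\le16\Lambda/r^2<\Lambda p^2.
\end{equation}

\smallskip
\noindent{\it Step 2: There are vectors $h$ and $k$, neither parallel to
$\nu$, such that}
\begin{equation}\label{hk}
v_{hh}(z)>0,\qquad \frac{d^2}{ds^2}u(\zeta+sk)\Big|_{s=0}\le0.
\end{equation}
Maximality in the first variable gives $\nabla v(z)=p\nu$ and
$v_{\nu\nu}(z)\le\psi''(t)=-mp^2$. By \eqref{q}, $|\nabla u(z)|<2p$ and
$$\Lambda|L[v](z)|<\Lambda\bigl(b(1+4p^2)+\Lambda p^2\bigr)\le mp^2.$$
So Lemma~\ref{saddle} provides $h$.

If $\zeta\in\Omega$, maximality in the second variable gives
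$\nabla u(\zeta)=p\nu$ and $u_{\nu\nu}(\zeta)\ge mp^2$. Since
$\Lambda|L[u](\zeta)|\le\Lambda b(1+p^2)<mp^2$, Lemma~\ref{saddle}
provides $k$.

If $\zeta\notin\Omega$, then by convexity some line $\zeta+\mathbf Rk$
misses $\Omega$. On this line $u$ vanishes near $\zeta$. The line does not
contain $z$, so $k$ is not parallel to $\nu$.

\smallskip
\noindent{\it Step 3: Moving both points.} As $k$ and $\nu$ span the plane
and $h$ is not parallel to $\nu$, we can multiply $k$ by a nonzero real
number so that $h-k=c\nu$ for some $c\in\mathbf R$. This preserves
\eqref{hk}. For small $|s|$ we now have
$$\Phi(z+sh,\zeta+sk)=v(z+sh)-u(\zeta+sk)-\psi(t+cs).$$
By \eqref{hk} and the concavity of $\psi$, the second derivative of this
function at $s=0$ is positive. This is impossible at a maximum.
\end{proof}

\section{Proof of the main theorem}

Since $w$ is a homeomorphism of $\mathbf U$ onto itself, preimages of
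compact sets are compact, and so
\begin{equation}\label{proper}
|w(z)|\to1\quad\text{as }|z|\to1.
\end{equation}
In particular $|w|\ge1/2$ in some annulus $1-\delta<|z|<1$. The next lemma
is needed only to make $\delta$ depend on $K$ and $a$ alone.

\begin{lemma}\label{collar}
Let $w$ be as in Theorem~\ref{main}, and put
$\delta=(1-|a|)/(1+e^{8\pi^2K})$. Then $|w(z)|\ge1/2$ for
$1-\delta<|z|<1$.
\end{lemma}

\begin{proof}
Let $|w(z)|<1/2$, and put $d=1-|z|$ and $R=|z-a|$. We must show that
$d\ge\delta$. As $1-|a|\le d+R$, it suffices to prove
$R\le e^{8\pi^2K}d$, and we may assume $R>d$.

The set $\{|w|<1/2\}$ is connected and contains $z$ and $a$. For $d<s<R$,
the circle $C_s=\partial\mathbf U(z,s)$ therefore meets this set, and it
also leaves $\mathbf U$. By \eqref{proper} and the Cauchy--Schwarz
inequality for arc length,
$$\frac14\le\Bigl(\int_{C_s\cap\mathbf U}|\nabla w|\Bigr)^2
\le2\pi s\int_{C_s\cap\mathbf U}|\nabla w|^2.$$
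Divide by $2\pi s$ and integrate over $d<s<R$. By \eqref{qc} and the
injectivity of $w$,
\[
\frac1{8\pi}\log\frac Rd\le\iint_{\mathbf U}|\nabla w|^2
\le K\iint_{\mathbf U}|\det\nabla w|\le K\pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $z_0\in\mathbf U$. Put $r=\delta/2$, $D=\mathbf U(z_0,r)$ and
$\Omega=D\cap\mathbf U$. We define $u$ according to the position of $z_0$.

If $|z_0|<1-r$, then $\overline D\subset\mathbf U$ and $\Omega=D$. Take
$u=(1+w_1)/2$, so that $\nabla u=\nabla w_1/2$ and $L[u]=L[w_1]/2$.

If $|z_0|\ge1-r$, then $|w|\ge1/2$ in $\Omega$ by Lemma~\ref{collar}. Take
$u=(1-|w|^2)/2$ in $\mathbf U$ and $u=0$ elsewhere. This function is
continuous by \eqref{proper}, and in $\Omega$
$$\nabla u=-(\nabla w)^tw,\qquad
L[u]=-\langle w,L[w]\rangle-\sum_{j=1}^2\langle A\nabla w_j,\nabla w_j\rangle.$$

In both cases, at each point of $\Omega$ we have
$\nabla u=(\nabla w)^t\xi$ with $|\xi|\ge1/2$. So \eqref{qc}, \eqref{ell}
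and \eqref{pdi} give
$$|\nabla w|\le2K|\nabla u|,\qquad
|L[u]|\le(\mathcal B+2\Lambda)|\nabla w|^2+\Gamma
\quad\text{in }\Omega.$$
Thus Theorem~\ref{grad} applies with $b=4K^2(\mathcal B+2\Lambda)+\Gamma$,
and
$$|\nabla w(z_0)|\le\frac{8Ke^m}{r}
=\frac{16K\,(1+e^{8\pi^2K})\,e^{\Lambda(5b+\Lambda)}}{1-|a|}.$$
The point $z_0$ was arbitrary. Integrating along segments in $\mathbf U$
shows that $w$ is Lipschitz with this constant.
\end{proof}

\end{document}
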